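\documentclass[12pt]{iopart}

\begin{document}

\title[Optimal adiabatic transfer on atom chips]{Optimal adiabatic transfer between atom-chip waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adiabatic passage moves an atom between tunnel-coupled waveguides without requiring precise knowledge of its velocity. Simulations have shown that it can work on an atom chip, but not how good it can be. Here we show that the largest fidelity which three resonant guides can guarantee for all velocities up to $v_0$ is exactly $\tanh^4(A/2)$, where $A$ is the tunnelling area at $v_0$, and that a counter-intuitive coupler with non-negative tunnelling rates attains it. We then prove that, for sufficiently separated guides, three wires with constant currents and varying widths reach this fidelity on any prescribed band of velocities. The proof treats the three-dimensional Schr\"odinger equation in the full Biot--Savart field.
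\end{abstract}

\section{Introduction}
\label{sec:Introduction}

Moving single atoms coherently from one place to another is a basic task in atom interferometry and in quantum information processing. Tunnelling between two traps can accomplish it, but the outcome depends sensitively on the interaction time. With three traps this sensitivity can be removed by the spatial analogue of stimulated Raman adiabatic passage (STIRAP) \cite{Eckert04,Greentree04,Review16}, which has now been observed in optical tweezers \cite{Florshaim24}. Robustness is especially important in waveguides \cite{Eckert06}, where every velocity component of a wave-packet has its own interaction time.

An implementation on an atom chip was proposed by O'Sullivan {\it et al.} \cite{OSullivan10}. Their two-dimensional simulations indicated that longitudinal dispersion does little harm, and that a reduced current in the central wire keeps the guides close to resonance. Morgan {\it et al.} \cite{Morgan13} extended this to three dimensions and found fidelities above $0.98$ over a range of currents. In both works the resonance is approximate and the fidelity is computed for particular layouts.

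Much is also known about improving STIRAP within the three-state model \cite{Vitanov17}. Pulses with nearly parallel eigenvalues lower the error by orders of magnitude \cite{Vasilev09,Dimitrov26}, and piecewise constant mixing angles give complete transfer at selected pulse areas \cite{Rangelov12,Vaitkus13}. Window functions have been used to minimise non-adiabatic errors in a linear approximation \cite{Martinis14}, much as in the design of antenna arrays and transmission-line tapers \cite{Dolph46,Klopfenstein56}. To our knowledge, however, the best fidelity that can be guaranteed for all areas above a given one has not been determined.

In this work we determine it and show that an atom chip can reach it. We use the polynomial description of pulse sequences due to Shinnar and Le Roux \cite{Pauly91}, which also underlies optimal Chebyshev composite pulses \cite{Yoder14,Low16} and the nonlinear Fourier approach to quantum signal processing \cite{Alexis24,Ni25}. These methods leave the signs of the controls free, whereas the tunnelling rates between ground states are positive. The key new step is to show that the optimal polynomial automatically gives positive rates in counter-intuitive order. On the chip, the new element is to use the widths of the wires to restore resonance along the whole structure.

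In the next section we recall the three-state description and derive an upper bound on the fidelity. In Section \ref{sec:Model} we construct a coupler which attains this bound when the guides are assumed to be resonant. In Section \ref{sec:AtomChips} we drop this assumption, together with the three-state approximation, and treat the chip in three dimensions. We then conclude. Throughout, $\hbar$ and the atomic mass are set to one.

\section{STIRAP}
\label{sec:STIRAP}

Consider an atom that travels with velocity $v$ along three resonant guides, which are coupled for $0\le z\le L$. Its amplitudes obey
\begin{equation}
 iv\frac{dc}{dz}=H(z)c,\qquad
 H=-\left(\begin{array}{ccc}0&\Omega_P&0\\ \Omega_P&0&\Omega_S\\ 0&\Omega_S&0\end{array}\right),
 \label{eq:three}
\end{equation}
with $c(0)=(1,0,0)$ and real rates $\Omega_P=\Omega\sin\theta$, $\Omega_S=\Omega\cos\theta$, where $\Omega\ge0$. In the counter-intuitive scheme $\theta$ increases from $0$ towards $\pi/2$, so that the dark state $\cos\theta|1\rangle-\sin\theta|3\rangle$ moves from the first guide to the third. We write $P(v)=|c_3(L)|^2$ and define
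\begin{equation}
 S=\int_0^L\Omega\,dz,\qquad A=\frac{S}{v_0},\qquad F=\inf_{0<v\le v_0}P(v).
\end{equation}
Thus $F$ is the fidelity guaranteed for every wave-packet or mixture with velocities up to $v_0$. Our first result is the following.

{\it For every $A>0$ the maximum of $F$ over all real integrable $\Omega_P(z)$, $\Omega_S(z)$ of area $A$ is
\begin{equation}
 F_{\max}=\tanh^4(A/2).
 \label{eq:main}
\end{equation}
It is attained, for any envelope $\Omega(z)$ of this area, by a non-decreasing $\theta(z)$ with values in $[0,\pi/2]$.}

We begin with the upper bound. Setting $\lambda=1/v$ and $c=(u_1,iu_2,-u_3)$ turns (\ref{eq:three}) into
\begin{equation}
 \frac{d{\bf u}}{dz}=\lambda\Omega\;{\bf n}\times{\bf u},\qquad {\bf n}=(\cos\theta,0,\sin\theta).
 \label{eq:rotation}
\end{equation}
The amplitude $f(\lambda)=u_3(L)$ is therefore real for real $\lambda$, and $f(0)=0$. It is entire, with $|f(\lambda)|\le e^{S|{\rm Im}\,\lambda|}$. It is also even, because a change of sign of $\lambda$ is undone by $u_2\to-u_2$.

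We use the inequality of Duffin and Schaeffer \cite[section 6.2]{Boas54}: an entire function $G$ of exponential type at most $S$, which is real and bounded by $\delta$ on the real axis, satisfies $|G(iy)|\le\delta\cosh Sy$ for real $y$. Let $p$ be an even entire function of type at most $S$ that is real on the real axis, and let $\lambda_0=1/v_0$. Then $G(\xi)=p(\sqrt{\xi^2+\lambda_0^2})$ is entire and of type at most $S$, and taking $\xi=i\lambda_0$ gives
\begin{equation}
 |p(0)|\le\cosh A\;\sup_{\lambda\ge\lambda_0}|p(\lambda)|.
 \label{eq:DS}
\end{equation}
If $F>0$, then $f$ has a fixed sign for $\lambda\ge\lambda_0$, and we may take $\sqrt F\le f\le1$ there. Applying (\ref{eq:DS}) to $p=(1+\sqrt F)/2-f$ yields
\begin{equation}
 1+\sqrt F\le(1-\sqrt F)\cosh A,
\end{equation}
which is equivalent to $F\le\tanh^4(A/2)$.

The bound is not an artefact of including arbitrarily slow atoms. The functions $f$ form a normal family, and the argument applies to their limits. The optimum for a finite band $v_1\le v\le v_0$ therefore tends to (\ref{eq:main}) as $v_1\to0$.

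One can also limit the gain from detunings or additional modes. Let $H(z)$ be any real symmetric matrix, shifted so that its extreme eigenvalues are $\pm\Omega(z)$, and let $A'$ be the corresponding area. The even part of $c_1(L)$ equals ${\rm Re}\,c_1(L)$ for real $\lambda$. It is $1$ at $\lambda=0$ and is bounded by $\sqrt{1-F}$ for $\lambda\ge\lambda_0$, so (\ref{eq:DS}) gives $F\le\tanh^2A'$. Matching (\ref{eq:main}) then requires $e^{2A'}\ge\cosh A$, and hence $A'\ge(A-\ln2)/2$. At best about half of the area can be saved in this way.

\section{Model}
\label{sec:Model}

To attain the bound, we divide the coupler into $N$ sections of equal area $S/N$ and give the $n$th section a constant mixing angle $\theta_n$. We put $\theta_0=0$ and $\theta_{N+1}=\pi/2$, and define $\beta_n=(\theta_{n+1}-\theta_n)/2$ for $0\le n\le N$. These half-steps add up to $\pi/4$.

The rotation (\ref{eq:rotation}) can be represented on a spinor \cite{Vitanov97}, with $u_1=\langle\sigma_z\rangle$, $u_2=-\langle\sigma_y\rangle$ and $u_3=\langle\sigma_x\rangle$. Let $\zeta=e^{iS/Nv}$ and
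\begin{equation}
 R(\beta)=\left(\begin{array}{cc}\cos\beta&-\sin\beta\\ \sin\beta&\cos\beta\end{array}\right),\qquad
 Z=\left(\begin{array}{cc}1&0\\0&\zeta\end{array}\right).
\end{equation}
Up to a phase, section $n$ acts as $R(\theta_n/2)ZR(-\theta_n/2)$. Multiplying the final spinor by $\sigma_zR(-\pi/4)$, we find
\begin{equation}
 \left(\begin{array}{c}a(\zeta)\\ b(\zeta)\end{array}\right)
 =R(\beta_N)ZR(\beta_{N-1})\cdots ZR(\beta_0)\left(\begin{array}{c}1\\0\end{array}\right),
 \label{eq:product}
\end{equation}
and $u_3(L)=|a|^2-|b|^2$, so that
\begin{equation}
 P=(1-2|b|^2)^2.
 \label{eq:Pb}
\end{equation}
The coupler is counter-intuitive, with positive rates, if all $\beta_n$ are positive. This can be read off from $b$.

{\it Let $b(\zeta)=\sum_{n=0}^Nb_n\zeta^n$ have positive coefficients and let $b(1)=\sin\gamma$ with $0<\gamma\le\pi/4$. Then $b$ has a representation (\ref{eq:product}) in which all $\beta_n$ are positive and $\sum_n\beta_n=\gamma$.}

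To prove this, note that $|b|^2\le1/2$ on the unit circle. By the Fej\'er--Riesz theorem there is a unique real polynomial $a=\sum_{n=0}^N a_n\zeta^n$ with $a_0>0$, no zeros in the closed unit disc, and $|a|^2+|b|^2=1$ on the circle. We call it the complement of $b$. The Fourier coefficients $k_n$ of $|b|^2$ are non-negative, and hence so are the coefficients $l_n$ of $-\ln(1-|b|^2)=\sum_{m\ge1}|b|^{2m}/m$. It follows that
\begin{equation}
 \frac1{a(\zeta)}=\exp\Big(\frac{l_0}{2}+\sum_{n\ge1}l_n\zeta^n\Big)=\sum_{m\ge0}t_m\zeta^m,\qquad t_m\ge0.
 \label{eq:complement}
\end{equation}
Comparing positive powers in $a(\zeta)=(1-|b|^2)/a(1/\zeta)$ gives
\begin{equation}
 a_n=-\sum_{m\ge0}k_{n+m}t_m\le0\qquad(n\ge1).
 \label{eq:sign}
\end{equation}
This sign pattern is familiar from the Wiener--Hopf factorisation of random walks, where the numbers $-a_n/a_0$ are ladder-height probabilities \cite{Feller71}. It implies that $|a|\ge a(1)=\cos\gamma$ throughout the disc.

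We now argue by induction on $N$ that the pair $(a,b)$ has the form (\ref{eq:product}). For $N=0$ we take $\beta_0=\gamma$. For $N\ge1$ we remove one layer as in \cite{Pauly91}, setting
\begin{equation}
 \fl\beta_N=\arctan\frac{b_0}{a_0},\qquad
 \tilde a=a\cos\beta_N+b\sin\beta_N,\qquad
 \zeta\tilde b=b\cos\beta_N-a\sin\beta_N.
 \label{eq:strip}
\end{equation}
Here $\beta_N>0$, and by (\ref{eq:sign}) $\tilde b$ is a polynomial of degree $N-1$ with positive coefficients. Since $\tilde b(1)=\sin(\gamma-\beta_N)$ is positive, we have $\beta_N<\gamma$. The coefficient of $\zeta^N$ in $|a|^2+|b|^2=1$ gives $a_0a_N+b_0b_N=0$, so $\tilde a$ has degree at most $N-1$. Moreover $\tilde a(0)>0$, $|\tilde a|^2+|\tilde b|^2=1$ on the circle, and in the disc
\begin{equation}
 |\tilde a|\ge\cos\gamma\cos\beta_N-\sin\gamma\sin\beta_N=\cos(\gamma+\beta_N)>0.
\end{equation}
Thus $\tilde a$ is the complement of $\tilde b$. The induction hypothesis applies with $\gamma-\beta_N$ in place of $\gamma$, and the proof is complete.

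For $b$ we choose Dolph's polynomial \cite{Dolph46}. With $N>A/\pi$ and $T_N$ the Chebyshev polynomial, let
\begin{equation}
 b(e^{2i\alpha})=e^{iN\alpha}\,\frac{T_N(\rho\cos\alpha)}{\sqrt2\,T_N(\rho)},\qquad \rho=\frac1{\cos(A/2N)}.
 \label{eq:Dolph}
\end{equation}
Clearly $b(1)=\sin(\pi/4)$. To see that the coefficients are positive, expand
\begin{equation}
 T_N(\rho\cos\alpha)=\sum_{m=0}^N\frac{(\rho-1)^m}{m!}\cos^m\!\alpha\;T_N^{(m)}(\cos\alpha).
\end{equation}
The identity $T_n'(\cos\alpha)=n\sum_{j=0}^{n-1}e^{i(n-1-2j)\alpha}$ shows, by iteration, that each term has non-negative Fourier coefficients. The term $m=1$ contains all $N+1$ frequencies.

Equations (\ref{eq:complement}) and (\ref{eq:strip}) therefore produce, by a finite recursion, angles $0<\theta_1<\dots<\theta_N<\pi/2$ with the exact transfer probability
\begin{equation}
 P_N(v)=\left[1-\frac{T_N^2\big(\rho\cos(Av_0/2Nv)\big)}{T_N^2(\rho)}\right]^2.
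 \label{eq:PN}
\end{equation}
The argument in the numerator lies in $[-1,1]$ when $1\le v_0/v\le2\pi N/A-1$. Also $T_N(\rho)=\cosh(A_N/2)$, where $A_N=2N\int_0^{A/2N}\sec t\,dt>A$. On this band we thus have
\begin{equation}
 P_N(v)\ge\tanh^4(A_N/2)>\tanh^4(A/2).
 \label{eq:band}
\end{equation}
The slight excess over (\ref{eq:main}) is possible because the band is finite.

Finally we let $N\to\infty$. The angles are bounded monotone functions of the accumulated area, so by Helly's theorem a subsequence converges pointwise to a non-decreasing $\theta$ with values in $[0,\pi/2]$. By Gronwall's inequality the solutions of (\ref{eq:rotation}) converge for every $v$. Taking the limit in (\ref{eq:PN}) gives
\begin{equation}
 P(v)=\left[1-\frac{\cos^2\big(\frac A2\sqrt{v_0^2/v^2-1}\,\big)}{\cosh^2(A/2)}\right]^2,
\end{equation}
whose minimum over $v\le v_0$ is $\tanh^4(A/2)$. This completes the proof of (\ref{eq:main}).

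The optimal error is at most $8e^{-A}$, so $A=11.3$ guarantees an error below $10^{-4}$. For comparison, when $\theta$ grows linearly with the area (the sine--cosine scheme), (\ref{eq:rotation}) is a uniform precession in the frame of ${\bf n}$. It gives $u_3(L)=1-\pi^2(1-\cos\Lambda)/4\Lambda^2$ with $\Lambda^2=S^2/v^2+\pi^2/4$. The worst error is then about $\pi^2/A^2$, and the same guarantee needs $A\approx310$. No resonant three-state scheme with real pulses, including those of \cite{Vasilev09,Dimitrov26,Rangelov12,Vaitkus13}, can give it with less area than (\ref{eq:main}) allows.

\section{Atom Chips}
\label{sec:AtomChips}

On a chip the guides detune one another as they approach, and a constant current cannot be adjusted from point to point. The width of a wire can. For a flat ribbon of width $w$ with current $I$, in a bias field $B_b$, the transverse field at height $y$ above its centre is $B_b[1-(2r_0/w)\arctan(w/2y)]$, where $r_0=\mu_0I/2\pi B_b$ \cite{Folman02}. For $w<\pi r_0$ this vanishes at $y=(w/2)\cot(w/2r_0)$. Its gradient there, and hence the trap frequency, is that of a thin wire multiplied by $[\sin(w/2r_0)/(w/2r_0)]^2$.

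We consider three ribbons in the plane $y=0$, with centres $x_1=-d_1(z)$, $x_2=0$, $x_3=d_2(z)$ and widths $w_j(z)$. Ribbon $j$ consists of the filaments $X(z)=x_j(z)+\xi w_j(z)$, $|\xi|\le1/2$, each carrying a constant current $I\,d\xi$. The field ${\bf B}$ is their Biot--Savart field plus uniform fields $B_b$ along $x$ and $B_{ip}>0$ along $z$. A hard wall keeps the atom in $y>y_c>0$, where
\begin{equation}
 {\cal H}=-\frac12\nabla^2+V,\qquad V=\mu|{\bf B}|,\qquad \mu=m_Fg_F\mu_B>0.
\end{equation}

Let $E(w)$ be the transverse ground state energy above a single straight ribbon, and let $V_\infty=\mu(B_b^2+B_{ip}^2)^{1/2}$. Our only assumption on the chip parameters is that, for some width $w_0$,
\begin{equation}
 E_0=E(w_0)<V_\infty,\qquad E'(w_0)\ne0.
\end{equation}
The first condition says that the guide binds the atom. The second then fails at most at isolated widths. Indeed, $E(w)$ is analytic on each maximal interval of binding, and is not constant there because it tends to $V_\infty$ at the upper end. We write $\phi_j(x,y)$ for the single-guide ground state centred on wire $j$ outside the coupler, and
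\begin{equation}
 f_t[g](z)=\frac1{\sqrt{2\pi}}\int g(v)\,e^{ivz-i(E_0+v^2/2)t}\,dv
\end{equation}
for a free longitudinal wave-packet. Our second result is the following.

{\it Fix $A>0$, velocities $0<v_1<v_0$ and an integer $N\ge A(1+v_0/v_1)/2\pi$. For every sufficiently large $D$ there is a smooth layout with $D\le d_i(z)\le2D$, straight outside an interval $[0,L]$, which has two properties as $D\to\infty$.

(i) The coupler contains $N$ straight sections. The lowest three transverse levels of the $n$th are $E_0$ and $E_0\pm\Omega_n$ up to $o(\Omega_n)$, and $L=[1+o(1)]\sum_nAv_0/(N\Omega_n)$. Its area therefore tends to $A$.

(ii) Let $g$ be a normalised $C^1$ amplitude supported in $[v_1,v_0]$, let $t_*=2L/v_1$, and let $c_j(v)$ be the final amplitudes of the $N$-section coupler of Section \ref{sec:Model}. Then
\begin{equation}
 \Big\|e^{-2it_*{\cal H}}\phi_1f_{-t_*}[g]-\sum_{j=1}^3\phi_jf_{t_*}[c_jg]\Big\|\to0,
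 \label{eq:3D}
\end{equation}
uniformly for $g$ with bounded derivative. The probability of leaving in the ground mode of the third guide tends to $\int|g|^2P_N\,dv$, and for large $D$ it exceeds $\tanh^4(A/2)$.}

The proof uses standard tools from the theory of tunnelling \cite{Agmon82,Helffer84} and from adiabatic perturbation theory \cite{Teufel03}. We first tune the straight cross-sections, then join them by bends, and finally estimate the evolution. We put $\kappa^2=2(V_\infty-E_0)$ and $\epsilon=e^{-\kappa D}$. All constants are independent of $D$ and $v\in[v_1,v_0]$, and norms are transverse $L^2$ norms unless stated otherwise.

{\it Resonance.} For straight wires with parameters $q=(d_1,d_2,w_1,w_2,w_3)$, let $V_q$ be the potential and $h=-\frac12(\partial_x^2+\partial_y^2)+V_q$. Since $y>y_c$ and $|{\bf B}|\ge B_{ip}$, all derivatives of $V_q$ are bounded. The field of each wire and its derivatives decay at least like the inverse distance.

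Restrict the widths to a small closed interval around $w_0$, on which the single guide has a spectral gap of at least $4\Gamma>0$, and put $\eta=\min(\Gamma,\kappa^2/20)$. There is a fixed radius $r_1>y_c$ such that $|V_q-V_\infty|\le\eta$ outside the discs of this radius around the wires. Let $W_j\ge0$ be translates of one smooth function of compact support, with $W_j\ge V_\infty$ on the $j$th disc. We define the individual guides by filling in the other two wells,
\begin{equation}
 h_j=h+\sum_{i\ne j}W_i,\qquad\mbox{noting that}\qquad V_q+\sum_iW_i\ge V_\infty-\eta.
 \label{eq:hj}
\end{equation}

Within a distance $D/2$ of wire $j$, the potential of $h_j$ differs from that of the isolated guide by $O(1/D)$. Elsewhere the difference is bounded, and is at least $-\eta-O(1/D)$. By the min--max principle, $h_j$ has at most one level below $E(w_j)+2\Gamma$. The isolated ground state is an approximate eigenfunction of $h_j$, with an error that tends to zero. Hence $h_j$ has a ground state $\varphi_j>0$ with a gap of at least $\Gamma$, which approaches the isolated one, and its energy $e_j$ approaches $E(w_j)$. The Hellmann--Feynman formula gives
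\begin{equation}
 \frac{\partial e_j}{\partial w_i}=\langle\varphi_j|\partial_{w_i}V_q|\varphi_j\rangle=E'(w_j)\delta_{ij}+o(1).
 \label{eq:HF}
\end{equation}
All these limits are uniform in $q$. By the inverse function theorem there are, for all $(d_1,d_2)\in[D,2D]^2$, widths $w_j(d_1,d_2)=w_0+o(1)$ such that
\begin{equation}
 e_1=e_2=e_3=E_0
 \label{eq:resonance}
\end{equation}
holds exactly. Because of the uniform gap, these widths, the states $\varphi_j$ and the reduced resolvents of $h_j$ have bounded derivatives with respect to $d_1$ and $d_2$. From now on $q$ is always resonant in this sense.

{\it Tunnelling rates.} Let $\omega_j=e^{0.9\kappa r}$, where $r$ is the distance from wire $j$. If $(h_j-E_0)\chi=\chi_0$, we add $W_j\chi$ to both sides and take the scalar product with $\omega_j^2\chi$, first truncating the weight. With (\ref{eq:hj}) this gives Agmon's estimate
\begin{equation}
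 \fl\Big(\frac{\kappa^2}2-\eta-\frac{(0.9\kappa)^2}2\Big)\|\omega_j\chi\|\le\|\omega_j(\chi_0+W_j\chi)\|\le\|\omega_j\chi_0\|+C\|\chi\|,
 \label{eq:Agmon}
\end{equation}
in which the bracket on the left is positive. In particular $\|\omega_j\varphi_j\|\le C$. For $i\ne j$, both $\langle\varphi_i|\varphi_j\rangle$ and $\|W_i^{1/2}\varphi_j\|$ are therefore $O(e^{-0.9\kappa|x_i-x_j|})$, and
\begin{equation}
 (h-E_0)\varphi_j=-\sum_{i\ne j}W_i\varphi_j=O(\epsilon^{0.9}).
 \label{eq:quasi}
\end{equation}
Define the positive rates
\begin{equation}
 \Omega_P=\langle\varphi_1|W_1|\varphi_2\rangle,\qquad\Omega_S=\langle\varphi_3|W_3|\varphi_2\rangle.
\end{equation}
Since $(h+\sum_lW_l-E_0)\varphi_j=W_j\varphi_j$, we have $\langle\varphi_i|W_i|\varphi_j\rangle=\langle\varphi_i|W_j|\varphi_j\rangle$. A term $\langle\varphi_i|W_l|\varphi_j\rangle$ with $l\ne j$ is $O(\epsilon^{1.8})$ unless $l=i$ and $|i-j|=1$. It follows that $\langle\varphi_i|h-E_0|\varphi_j\rangle=H_{ij}+O(\epsilon^{1.8})$, with $H$ as in (\ref{eq:three}).

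We also need a lower bound on the rates. Take a half-strip $x>x_2$, $y_1<y<y_1+y_2$ above the supports of all $W_j$, with $y_2$ fixed so that $\pi^2/y_2^2\le\kappa^2/10$. There the potential exceeds $E_0$ by between $\kappa^2/2-\eta$ and $\kappa^2/2+\eta$, so the function
\begin{equation}
 \varphi_-=e^{-1.1\kappa(x-x_2)}\sin[\pi(y-y_1)/y_2]
\end{equation}
satisfies $(h_2-E_0)\varphi_-\le0$. On the short side of the strip $\varphi_2$ is bounded below, by Harnack's inequality and its convergence to the isolated ground state. The maximum principle gives $\varphi_2\ge C^{-1}\varphi_-$ in the strip. Harnack's inequality then carries this bound from a point above wire 3 to a fixed disc on which $W_3\varphi_3\ge C^{-1}$. Thus
\begin{equation}
 C^{-1}e^{-1.1\kappa d_2}\le\Omega_S\le Ce^{-0.9\kappa d_2},
 \label{eq:rates}
\end{equation}
and the same holds for $\Omega_P$ and $d_1$.

Along the path $(2D,D)\to(D,D)\to(D,2D)$ in the $(d_1,d_2)$ plane, the ratio $\Omega_P/\Omega_S$ changes continuously from $O(\epsilon^{0.7})$ to at least $C^{-1}\epsilon^{-0.7}$. For large $D$ each angle $\theta_n$ of Section \ref{sec:Model} is therefore realised exactly at some point of the path. This is where $0<\theta_n<\pi/2$ is needed. At that point
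\begin{equation}
 C^{-1}\epsilon^{1.1}\le\Omega_n\le C\epsilon^{0.9},\qquad\Omega_n=(\Omega_P^2+\Omega_S^2)^{1/2}.
\end{equation}

To identify the transverse levels, take functions $p_j(x)$ with $\sum_jp_j^2=1$, $p_j=1$ on the support of $W_j$, and derivatives of order $1/D$. Then
\begin{equation}
 \fl h=\sum_j\Big(p_jh_jp_j-\frac12p_j'^2\Big)\ge E_0+\Gamma-O(D^{-2})-\Gamma\sum_j|p_j\varphi_j\rangle\langle p_j\varphi_j|.
\end{equation}
The spectral projector $\Pi$ of $h$ on energies below $E_0+\Gamma/2$ thus has rank at most three. By (\ref{eq:quasi}), $(1-\Pi)\varphi_j=O(\epsilon^{0.9})$. The $\Pi\varphi_j$ therefore form a basis of its range, with Gram matrix $1+O(\epsilon^{0.9})$. Expanding $\Pi(h-E_0)\varphi_j$ in this basis gives
\begin{equation}
 (h-E_0)\Pi\varphi_j=\sum_iH_{ij}\Pi\varphi_i+O(\epsilon^{1.8}).
 \label{eq:effective}
\end{equation}
The three lowest levels are consequently $E_0$ and $E_0\pm\Omega_n$ up to $O(\epsilon^{1.8})=o(\Omega_n)$.

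{\it Bends.} Put $\ell=\epsilon^{-1/2}$. On the $n$th straight section we introduce a smooth function $0\le\tau(z)\le1$, which vanishes near both ends and equals one except within $\ell$ of them, with $\tau^{(k)}=O(\ell^{-k})$. The length of the section is fixed by $\Omega_n\int\tau\,dz=Av_0/N$. Outside the coupler we take $d_1=d_2=2D$. Neighbouring straight pieces are joined by $N+1$ bends of length $\ell$, in which $d_1$ and $d_2$ follow a fixed smooth step function that is flat at its ends. Since $\ell\Omega_n\to0$, property (i) follows, and $L=O(\epsilon^{-1.1})$.

Bending a wire produces a longitudinal field, as noted in \cite{Morgan13}. It shifts the level of guide $j$ by about $\mu B_bx_j'$. The resulting phase does not decrease when the bend is made longer, so it has to be cancelled. We do this by adding corrections $\delta w_j(z)$ to the resonant widths. They will be supported in the bends, with $k$th derivatives of order $D/\ell^{k+1}$.

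To find the field of a filament $X$ at the point $(x,y,z)$, we compare the filament with its tangent at $z$. The field of the tangent line is
\begin{equation}
 \frac{\mu_0I\,d\xi}{2\pi}\,\frac{(-y,\;x-X,\;X'y)}{(x-X)^2+y^2}\,\big[1+O(X'^2)\big].
 \label{eq:tangent}
\end{equation}
Let $\Delta(s)=X(z+s)-X(z)-sX'(z)$, and interpolate linearly between the two curves in the Biot--Savart integral. The distance from the source point at $z+s$ is always at least $(s^2+y_c^2)^{1/2}$. Uniformly in $x$ and $y$, the two fields therefore differ by at most $d\xi$ times
\begin{equation}
 C\int\left[\frac{|\partial_s\Delta|}{s^2+y_c^2}+\frac{|\Delta|}{(s^2+y_c^2)^{3/2}}\right]ds.
 \label{eq:BS}
\end{equation}
In $L^2(dz)$, both $\partial_s\Delta$ and $\Delta/s$ have norm at most
\begin{equation}
 \min\big(|s|\,\|X''\|_{L^2},\,2\|X'\|_{L^2}\big)\le CD\ell^{-3/2}\min(|s|,\ell).
\end{equation}
By Minkowski's inequality, (\ref{eq:BS}) has norm $O(D\ell^{-3/2}\ln\ell)$ in $L^2(dz)$. This includes the field which the bends produce in the straight pieces.

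Summing (\ref{eq:tangent}) over the filaments and expanding $|{\bf B}|$ to first order gives
\begin{equation}
 V=V_{q(z)}+V_1+V_2,\qquad V_1=\sum_i\delta w_i\,\partial_{w_i}V_q+\frac{\mu^2B_{ip}}{V_q}B_z.
\end{equation}
Here $B_z$ is the sum of the last components of (\ref{eq:tangent}) for the uncorrected layout, without the $O(X'^2)$ term. It is linear in $q'$, with smooth bounded coefficients. The terms of second order are $O(D^2/\ell^2)$ and are confined to the bends, so that
\begin{equation}
 \Big\|\sup_{x,y}|V_2|\Big\|_{L^2(dz)}=O(D^2\ell^{-3/2}\ln\ell).
 \label{eq:V2}
\end{equation}
We now fix the $\delta w_i$ by the three linear equations
\begin{equation}
 \langle\varphi_j|V_1|\varphi_j\rangle=0,\qquad j=1,2,3.
 \label{eq:cancel}
\end{equation}
Their matrix is (\ref{eq:HF}), which has a bounded inverse. The solution is linear in $q'$ and has the support and size stated above. Note that it does not depend on the velocity.

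{\it Evolution.} We construct approximate scattering states $e^{ivz}\Xi_v$ of energy $E_0+v^2/2$. With primes denoting $z$-derivatives, their residual is $e^{ivz}{\cal R}_v$, where
\begin{equation}
 {\cal R}_v=-iv\Xi_v'-\frac12\Xi_v''+(h-E_0+V_1+V_2)\Xi_v.
\end{equation}
Extend $\tau$ by zero outside the $N$ sections, and let $c(z)$ solve $ivc'=\tau Hc$ with $c(0)=(1,0,0)$. Its final value is exactly that of the coupler in Section \ref{sec:Model}. We set
\begin{equation}
 \Xi_v=\sum_jc_j(z)\big[\varphi_j+\chi_j-\tau(1-\Pi)\varphi_j\big],
\end{equation}
where $\chi_j$ is the solution orthogonal to $\varphi_j$ of
\begin{equation}
 (h_j-E_0)\chi_j=iv\varphi_j'-V_1\varphi_j.
 \label{eq:chi}
\end{equation}
This solution exists by (\ref{eq:cancel}) and $\langle\varphi_j|\varphi_j'\rangle=0$, and it vanishes outside the bends. The function $\Xi_v$ is smooth in $z$, and $\Xi_v$ and $\partial_v\Xi_v$ are uniformly bounded. Leaving aside the term with $V_2$, there are four regions to consider.

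In a bend, $c$ is constant and (\ref{eq:chi}) cancels the terms of first order. The terms containing $\varphi_j''$, $\chi_j'$, $\chi_j''$ and $V_1\chi_j$ are $O(D^2/\ell^2)=O(D^2\epsilon)$. Applying (\ref{eq:Agmon}) to $(h_j-E_0)\varphi_j'=-h_j'\varphi_j$ and then to (\ref{eq:chi}) shows that $\|\omega_j\chi_j\|\le C$. The remaining terms $W_i(\varphi_j+\chi_j)$, $i\ne j$, are therefore $O(\epsilon^{0.9})$.

In the end parts of a straight section, where $\tau<1$, each term is $O(\epsilon^{0.9})$ by (\ref{eq:quasi}) and $\Omega_n=O(\epsilon^{0.9})$. These parts and the bends have total length $O(\ell)$.

In the interior of a straight section, $\Xi_v=\sum_jc_j\Pi\varphi_j$. Here (\ref{eq:effective}) and the equation for $c$ leave a residual $O(\epsilon^{1.8})$, because $c''=O(\Omega_n^2)$.

Outside the coupler the residual is $\sum_jc_j(h-E_0)\varphi_j$, which we call ${\cal R}_v^{\rm out}$. It is independent of $z$ on each side, and it is $O(\epsilon^{1.8})$ because $d_1=d_2=2D$.

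Together with (\ref{eq:V2}), these estimates bound the three-dimensional norm of ${\cal R}_v^{\rm in}={\cal R}_v-{\cal R}_v^{\rm out}$:
\begin{equation}
 \fl\|{\cal R}_v^{\rm in}\|_{3D}\le C\big(\epsilon^{0.9}\ell^{1/2}+\epsilon^{1.8}L^{1/2}+D^2\ell^{-3/2}\ln\ell\big)=O(\epsilon^{0.65}).
\end{equation}

Now form the wave-packet
\begin{equation}
 \psi(t)=\frac1{\sqrt{2\pi}}\int g(v)\,e^{ivz-i(E_0+v^2/2)t}\,\Xi_v\,dv.
\end{equation}
Its residual $({\cal H}-i\partial_t)\psi$ is the same integral with ${\cal R}_v$ in place of $\Xi_v$. By Plancherel's theorem in $z$, the part coming from ${\cal R}_v^{\rm out}$ has norm $O(\epsilon^{1.8})$ at all times. By Plancherel's theorem in $t$, the squared norm of the other part has time integral $\int|g|^2\|{\cal R}_v^{\rm in}\|_{3D}^2\,v^{-1}dv$. Duhamel's formula and the Cauchy--Schwarz inequality then give
\begin{equation}
 \fl\|e^{-2it_*{\cal H}}\psi(-t_*)-\psi(t_*)\|_{3D}\le C\big(t_*\epsilon^{1.8}+t_*^{1/2}\epsilon^{0.65}\big)=O(\epsilon^{0.1}).
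\end{equation}

It remains to identify $\psi(\pm t_*)$. With $\varphi_j$ now the states outside the coupler, $\psi(-t_*)$ agrees with $\varphi_1f_{-t_*}[g]$ for $z<0$. For $z\ge0$ the $v$-derivative of the phase is at least $z+2L$, so one integration by parts bounds both functions by $C/(z+2L)$. In the same way $\psi(t_*)$ agrees with $\sum_j\varphi_jf_{t_*}[c_jg]$ for $z>L$, and both are bounded by $C/(2L-z)$ for $z\le L$. The two discrepancies have norm $O(L^{-1/2})$. Since $\|\varphi_j-\phi_j\|\to0$, we obtain (\ref{eq:3D}). The last claim of (ii) follows from (\ref{eq:band}), which completes the proof.

The limits of this result should be kept in mind. It is asymptotic in the wire separation, the length of the coupler grows exponentially with that separation, and we have not evaluated the constants. It therefore gives no numerical fidelity for the micrometre-scale layouts of \cite{OSullivan10,Morgan13}. The widths must also be accurate, since an error $\delta H$ in (\ref{eq:three}) can change the amplitudes by up to $\int\|\delta H\|\,dz/v$. Finally, we have treated a single atom whose spin follows the field, and have neglected gravity and surface effects other than the wall.

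\section{Conclusion}

We have determined the best velocity-independent transfer between three resonant waveguides. The optimal fidelity is $\tanh^4(A/2)$, and it is reached by an ordinary counter-intuitive arrangement with a suitably chosen mixing angle. We have then shown that the widths of three wires with constant currents suffice to make the guides resonant and to cancel the level shifts caused by the bends. For sufficiently separated guides, the three-dimensional dynamics on such a chip reaches the optimal fidelity on any prescribed band of velocities, with dispersion, reflection and transverse excitation all taken into account.

\end{document}
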